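\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{A short proof that almost contact $5$--manifolds are contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every almost contact structure on a closed oriented $5$--manifold is homotopic to a contact structure. The manifold is obtained by Weinstein surgery from the zero set of a random section over an open subset of the Heisenberg group.
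\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an oriented manifold of dimension $2n+1$. An \emph{almost contact structure} on $M$ is a cooriented hyperplane field $\xi\subset TM$ with a complex structure $J$, the two together inducing the orientation of $M$. A positive contact form $\alpha$ defines one, up to homotopy, by taking $\xi=\ker\alpha$ and $J$ compatible with $d\alpha$. The existence problem asks whether every homotopy class arises in this way.

For closed $3$--manifolds the positive answer is due to Lutz \cite{Lu} and Martinet \cite{Ma}. In dimension $5$, Geiges \cite{Ge1} settled the simply connected case, and the general case was proved by Casals, Pancholi and Presas \cite{CPP} and by Etnyre \cite{Et}. The first of these two proofs starts from an approximately holomorphic pencil, blows up its base locus and deforms the distribution over the cells of the base. The second uses open books and families of Weinstein structures. Both depend on the parametric classification of overtwisted contact $3$--manifolds \cite{El1}. Borman, Eliashberg and Murphy \cite{BEM} then solved the problem in all dimensions by developing a theory of overtwisted disks in higher dimensions.

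The proof in this article uses no pencils, open books or overtwisted disks, and it never deforms the given distribution by hand. We write $M$ as the zero set of a section of a complex vector bundle over an open subset of the standard contact $\R^{11}$. A random perturbation of this section has a contact zero set $N$, and $M$ is recovered from $N$ by contact surgery. Apart from standard differential topology, the argument quotes two results, both stated in Section \ref{sec:prelim}:
\begin{itemize}
\item[-] The Lov\'asz local lemma \cite{EL}, from elementary probability.
\item[-] The handle attachment theorem of Eliashberg \cite{El2} and Weinstein \cite{We}.
\end{itemize}

\noindent The result to be proved is the main theorem of \cite{CPP}.

\begin{theorem}\label{main}
Every almost contact structure on a closed oriented $5$--manifold is homotopic to a contact structure.
\end{theorem}

\noindent The construction is the same in every dimension $2n+1\geq5$, so we carry it out for all $n\geq2$. It gives the following part of the existence theorem of \cite{BEM}. Stable homotopy is defined in Section \ref{sec:prelim}, where we check that in dimension $5$ it is the same as homotopy.

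\begin{theorem}\label{thm:stable}
Every almost contact structure on a closed oriented manifold of dimension $2n+1\geq5$ is stably homotopic to a contact structure.
\end{theorem}

\begin{remark}
All distributions in this article are cooriented. We do not reprove the non--coorientable variant in \cite[Section 10]{CPP} or the classification theorem of \cite{BEM}.
\end{remark}

\noindent After the preliminaries, the proof takes one section for each of its steps:
\begin{itemize}
\item[-] Section \ref{sec:CR} constructs a bounded CR map on the Heisenberg group which satisfies a prescribed transversality condition on each cell of a lattice, with a uniform estimate.
\item[-] In Section \ref{sec:zero} we dilate a given section until it is nearly constant on each cell and add this CR map to it. The new zero set is a contact manifold $N$.
\item[-] Section \ref{sec:cob} joins $N$ to $M$ by a cobordism and removes its handles of index above the middle dimension.
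\item[-] Section \ref{sec:end} concludes Theorems \ref{main} and \ref{thm:stable}.
\end{itemize}

Several of the ideas come from earlier work. Cutting out submanifolds with sums of peak sections is the method of Donaldson \cite{Do} and Auroux \cite{Au}. It was brought to closed contact manifolds by Ibort, Mart\'inez--Torres and Presas \cite{IMP} and by Mohsen \cite{Mo}, and it underlies Giroux's open books \cite{Gi}. Theorem \ref{thm:zero} is a localized version of the existence theorem of \cite{IMP}. We prove it from scratch, with a volume count and the local lemma in place of the quantitative Sard theorem and Donaldson's iteration. The combination of bordism and contact surgery goes back to Geiges \cite{Ge2}. The form used here, with a cobordism that retracts onto its upper end, is that of Bowden, Crowley and Stipsicz \cite{BCS1,BCS2}, who build on Kreck \cite{Kr}. That method needs a contact manifold in the right bordism class as its input. Contact manifolds mapping with non--zero degree onto a given manifold are constructed in \cite{ACS}. To our knowledge, the new points are the construction of the required input for every $M$ and the use of the local lemma to obtain transversality.

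\section{Preliminaries.}\label{sec:prelim}

\subsection{Obstruction theory}
For an almost contact manifold $(X,\xi,J)$ we write
$$V_X=\R\oplus TX=\C\oplus\xi .$$
Here $1\in\C$ is the generator of $\R$, and $i\in\C$ is a vector field positively transverse to $\xi$, which is a contractible choice. Thus $V_X$ is a complex vector bundle, and its complex structure is denoted by $J_X$. Conversely, $J_X$ determines $\xi=TX\cap J_X(TX)$ and $J$. Hence two almost contact structures are homotopic if and only if the corresponding complex structures on $\R\oplus TX$ are. They are \emph{stably homotopic} if these complex structures become homotopic after adding a trivial bundle $\C^q$.

If $W$ is a cobordism from $N$ to $M$, we identify $TW|_N$ with $\R\oplus TN$ using an inward vector field, and $TW|_M$ with $\R\oplus TM$ using an outward one.

\begin{lemma}\label{lem:obs}
\mbox{}
\begin{enumerate}
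\item[a.] Let $W^{2n+2}$ be a cobordism built on an almost contact manifold $N$ with handles of index at most $n+1$. Let $J'$ be a complex structure on $TW\oplus\C^q$ whose restriction to $N$ is homotopic to $J_N\oplus i$. Then $J_N$ extends to a complex structure $J$ on $TW$ such that $J\oplus i$ is homotopic to $J'$.
\item[b.] Stably homotopic almost contact structures on a $5$--manifold are homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to homotopy, complex structures on an oriented bundle of rank $2k$ are sections of a bundle with fibre $Z_k=SO(2k)/U(k)$. The fibrations $Z_k\to Z_{k+1}\to\sS^{2k}$ show that the pair $(Z_{n+1+q},Z_{n+1})$ is $(2n+1)$--connected. The pair $(W,N)$ has cells of dimension at most $n+1$, and a.\ follows.

For b., the same connectivity with $n=2$ shows that the two structures are homotopic over the $2$--skeleton. Now $Z_3\cong SO(5)/U(2)\cong\CP^3$, see \cite[Section 8.1]{Ge}, and $\pi_j(\CP^3)=0$ for $j=3,4,5$. So the homotopy extends over the remaining cells.
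\end{proof}

\subsection{Nearly complex maps}
A real isomorphism between two complex vector bundles will be called \emph{admissible} if it is homotopic, through real isomorphisms, to a complex one. Inverses, compositions, direct sums and restrictions of admissible isomorphisms are admissible.

For a real linear map $A:V\to E$ between Hermitian spaces, with real adjoint $A^*$, set
$$\sigma(A)=\min\{|A^*w|:\ w\in E,\ |w|=1\}.$$
This function is $1$--Lipschitz for the operator norm. Write $A=A'+A''$, with $A'$ complex linear and $A''$ antilinear. We say that $A$ is \emph{nearly complex} if $\|A''\|<\sigma(A')$. Rescaling the metric of $V$ does not affect this condition. The next lemma is the usual linear algebra of \cite{Do,Au,IMP}.

\begin{lemma}\label{lem:linear}
Let $(Y,\xi=\ker\alpha)$ be a contact manifold, with a compatible complex structure $J$ and the metric $d\alpha(\cdot,J\cdot)$ on $\xi$. Let $s$ be a section of a Hermitian bundle $E\to Y$ such that $ds|_\xi$ is nearly complex at every point of $N=s^{-1}(0)$. Then $s$ is transverse to zero and $N$ is a contact submanifold. Moreover, any splitting of
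$$0\longrightarrow V_N\longrightarrow V_Y|_N\stackrel{ds}{\longrightarrow}E|_N\longrightarrow0$$
gives an admissible isomorphism $V_N\oplus E|_N\to V_Y|_N$.
\end{lemma}

\begin{proof}
Along $N$ put $A=ds|_\xi$ and $A_\tau=A'+\tau A''$ for $\tau\in[0,1]$. The adjoint $B'$ of $A'$ is complex linear and the adjoint $B''$ of $A''$ is antilinear. For $w\neq0$ we get
$$d\alpha\big(A_\tau^*w,A_\tau^*(iw)\big)=\langle B'w+\tau B''w,\,B'w-\tau B''w\rangle=|B'w|^2-\tau^2|B''w|^2>0 .$$
Hence $A_\tau$ is surjective and the image $I_\tau$ of $A_\tau^*$ is symplectic. The kernel $\xi_\tau=\ker A_\tau$ is the symplectic orthogonal of $JI_\tau$, so it is symplectic too. For $\tau=1$ this says that $s$ is transverse to zero and that $\xi_1=TN\cap\xi$ is a contact structure on $N$.

The decompositions $\xi=\xi_\tau\oplus I_\tau$ give real isomorphisms $\xi_\tau\oplus E\to\xi$ over $N$, and the one for $\tau=0$ is complex. The $\xi_\tau$ form a symplectic bundle over $N\times[0,1]$. Give it a compatible complex structure which is $J$ on $\xi_0$ and the one defining $V_N$ on $\xi_1$, and identify all the $\xi_\tau$ with $\xi_1$ as complex bundles. This shows that $\xi_1\oplus E\to\xi$ is admissible. Finally add the summand $\C$ spanned by $\R$ and the Reeb field of $N$, and note that all splittings are homotopic.
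\end{proof}

\subsection{Two quoted results}

\begin{theorem}[Local lemma {\cite{EL}, \cite[Corollary 5.1.2]{AS}}]\label{thm:LLL}
Consider finitely many events, each of probability at most $p$. Suppose that each one is independent of the $\sigma$--algebra generated by all but at most $D$ of the others. If $3p(D+1)\leq1$, then with positive probability none of the events occurs.
\end{theorem}

\begin{theorem}[{\cite{El2,We}, \cite[Theorem 13.1]{CE}}]\label{thm:EW}
Let $n\geq2$ and let $W^{2n+2}$ be a compact cobordism from a closed contact manifold $N$ to $M$, built on $N$ with handles of index at most $n+1$. Let $J$ be a complex structure on $TW$ extending $J_N$. Then $M$ has a contact structure whose associated complex structure on $\R\oplus TM$ is homotopic to $J|_M$.
\end{theorem}

\section{CR maps on the Heisenberg group.}\label{sec:CR}

The Heisenberg group is $\HH=\C^m\times\R$, of dimension $d=2m+1$. Its product and its contact form are
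$$(a,c)\cdot(z,t)=\Big(a+z,\ c+t+2\im\sum a_j\bar z_j\Big),\qquad \alpha=dt+2\im\sum\bar z_j\,dz_j .$$
The forms $\alpha$ and $dz_j$ are left invariant. We identify $\xi_{st}=\ker\alpha$ with the Hermitian space $\C^m$ by means of $dz$. The resulting complex structure is compatible with $d\alpha=4\sum dx_j\wedge dy_j$.

A smooth map $f$ from $\HH$ to a complex vector space is \emph{CR} if $df|_{\xi_{st}}$ is complex linear. This restriction is then denoted by $\partial f$, and at each point it is a linear map defined on $\C^m$. Left translations preserve CR maps and commute with $\partial$.

The integer points $\Gamma=\Z[i]^m\times\Z$ form a subgroup of $\HH$. Let $Q=[0,1]^d$ be the unit cube. The \emph{cells} $\gamma Q$, $\gamma\in\Gamma$, cover $\HH$. Fix integers $q$ and $r$ with $1\leq r\leq\min(m,q)$. In this section the letters $C,C_1,C_2$ denote constants, at least $1$, that depend only on $m$, $q$ and $r$. Our aim is the following statement.

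\begin{theorem}\label{thm:CR}
There exists $\varepsilon=\varepsilon(m,q,r)>0$ with the following property. Let $\Lambda\subset\Gamma$ be a finite set. For each $\gamma\in\Lambda$ let $E_\gamma\subset\C^q$ be a complex subspace of dimension $r$, let $P_\gamma:\C^q\to E_\gamma$ be the orthogonal projection and let $v_\gamma\in E_\gamma$. Then there is a CR map $g:\HH\to\C^q$ with $|g|\leq1$ and $\|\partial g\|\leq1$ such that
$$|v_\gamma+P_\gamma g(x)|+\sigma\big(P_\gamma\,\partial g(x)\big)\geq\varepsilon\qquad\mbox{for all }\gamma\in\Lambda,\ x\in\gamma Q .$$
\end{theorem}

\noindent The map $g$ will be a random combination of translates of a single peak. A degenerate zero is a condition of codimension $d+1$ on the $1$--jet of a CR map, so it is unlikely to be approached on any given cell. Distant cells are almost independent, so the local lemma handles all of them at once.

\subsection{The peak}
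For a map $F$ on $\HH$ and $\beta\in\Gamma$ write $F_\beta(x)=F(\beta^{-1}x)$. The Euclidean norm of $\beta\in\R^d$ is denoted by $|\beta|$.

\begin{lemma}\label{lem:peak}
There is a CR map $F:\HH\to\C^{m+1}$ such that:
\begin{enumerate}
\item[a.] $\|F_\beta\|_{C^2(Q)}\leq C(1+|\beta|)^{-3d-1}$ for all $\beta\in\Gamma$.
\item[b.] $\sum_{\beta}|F_\beta|\leq1$ and $\sum_\beta\|\partial F_\beta\|\leq1$ on $\HH$.
\item[c.] For each $x\in\HH$ the map $A\mapsto(AF(x),A\,\partial F(x))$ is a linear isomorphism from $\Hom_\C(\C^{m+1},\C^r)$ to $\C^r\times\Hom_\C(\C^m,\C^r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u=1+|z|^2-it$ is CR, because $du=2\sum\bar z_j\,dz_j-i\alpha$. It satisfies $|u(y)|^2\geq1+|y|^2$ for $y\in\HH$. For a constant $\kappa\in(0,1]$ define
$$F=\kappa\,u^{-3d-2}\cdot(1,z_1,\ldots,z_m).$$
If $\beta=(a,c)$ and $x=(z,t)\in Q$, then
$$\beta^{-1}x=\Big(z-a,\ t-c-2\im\sum a_j\bar z_j\Big).$$
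This formula gives $1+|\beta|\leq C(1+|\beta^{-1}x|)$, and hence $|u_\beta|\geq(1+|\beta|)/C$ on $Q$. It also shows that the first and second derivatives of $u_\beta$, and the $C^2$--norm of $(1,z-a)$, are at most $C(1+|\beta|)$ on $Q$. Property a.\ follows by the chain rule.

The sums in b.\ are invariant under left translation by $\Gamma$, and they are bounded on $Q$ by a. So b.\ holds for $\kappa$ small.

Finally, $AF$ is the product of a nowhere vanishing CR function and the affine map $z\mapsto A(1,z)$. If $AF$ and $\partial(AF)$ vanish at $x$, then this affine map is zero. The map in c.\ is therefore injective, and both spaces have dimension $r(m+1)$.
\end{proof}

\subsection{Degenerate jets}

\begin{lemma}\label{lem:vol}
For $\delta>0$, the set of $(v,L)\in\C^r\times\Hom_\C(\C^m,\C^r)$ with $\|L\|\leq1$ and $|v|+\sigma(L)\leq\delta$ has volume at most $C\delta^{d+1}$.
\end{lemma}

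\begin{proof}
The vector $v$ lies in a ball of volume at most $C\delta^{2r}$. The columns $\ell_1,\ldots,\ell_r$ of $L^*$ lie in the unit ball of $\C^m$, and $|\sum w_j\ell_j|\leq\delta$ for some unit vector $w\in\C^r$. There is an index $j$ with $|w_j|\geq1/\sqrt r$, and then $\ell_j$ is within $\sqrt r\,\delta$ of the complex span of the other $r-1$ columns. Once $j$ and those columns are fixed, $\ell_j$ is thus confined to a set of volume at most $C\delta^{2(m-r+1)}$. Apply Fubini's theorem, sum over $j$, and note that $2r+2(m-r+1)=d+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:CR}}
The numbers $R\geq1$ and $\varepsilon\in(0,1)$ are chosen below. The set $\Gamma_R=\{\beta\in\Gamma:|\beta|\leq R\}$ has at most $(3R)^d$ elements. For $\gamma$ in the finite set $\Lambda\cdot\Gamma_R$, let $A_\gamma$ be independent random matrices, uniformly distributed in the Euclidean unit ball of $\Hom_\C(\C^{m+1},\C^q)$. Put $A_\gamma=0$ for all other $\gamma$, and define
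$$g=\sum_{\gamma\in\Gamma}A_\gamma F_\gamma .$$
This map is CR, and Lemma \ref{lem:peak}.b gives $|g|\leq1$ and $\|\partial g\|\leq1$.

For $\gamma\in\Lambda$ consider the CR map $h_\gamma:\HH\to E_\gamma$ given by $h_\gamma(x)=v_\gamma+P_\gamma g(\gamma x)$, together with its truncation $f_\gamma$:
$$h_\gamma=v_\gamma+\sum_{\beta\in\Gamma}P_\gamma A_{\gamma\beta}F_\beta,\qquad
f_\gamma=v_\gamma+\sum_{\beta\in\Gamma_R}P_\gamma A_{\gamma\beta}F_\beta .$$
Write $\mu(f)=|f|+\sigma(\partial f)$. We need $\mu(h_\gamma)\geq\varepsilon$ on $Q$ for all $\gamma\in\Lambda$. Summing the estimate of Lemma \ref{lem:peak}.a over $|\beta|>R$ gives
\begin{equation}\label{eq:tail}
|\mu(h_\gamma)-\mu(f_\gamma)|\leq C_1R^{-2d-1}\quad\mbox{on }Q .
\end{equation}
The same estimate, summed over $\Gamma_R$, shows that $\mu(f_\gamma)$ is $C$--Lipschitz on $Q$. Let $B_\gamma$ be the event that $\min_Q\mu(f_\gamma)\leq2\varepsilon$.

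\medskip
\noindent{\it The probability of $B_\gamma$.} Identify $E_\gamma$ unitarily with $\C^r$ and fix $x\in Q$. Condition on all the matrices except $A_\gamma$, which appears in the term $\beta=0$. The law of $P_\gamma A_\gamma$ is an orthogonal projection of the uniform measure on a unit ball, so its density is at most $C$. The jet $(f_\gamma(x),\partial f_\gamma(x))$ is a fixed vector plus the image of $P_\gamma A_\gamma$ under the isomorphism of Lemma \ref{lem:peak}.c. The inverse of that isomorphism is bounded on the compact set $Q$, so the jet also has density at most $C$. Moreover $\|\partial f_\gamma(x)\|\leq1$. Lemma \ref{lem:vol} therefore yields
$$\Prob\big(\mu(f_\gamma)(x)\leq\delta\big)\leq C\delta^{d+1}\qquad\mbox{for all }\delta>0 .$$
Take an $\varepsilon$--dense subset of $Q$ with at most $C\varepsilon^{-d}$ points. If $B_\gamma$ occurs, the Lipschitz bound gives $\mu(f_\gamma)\leq C\varepsilon$ at one of these points. Hence
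\begin{equation}\label{eq:prob}
\Prob(B_\gamma)\leq C_2\,\varepsilon^{-d}\varepsilon^{d+1}=C_2\,\varepsilon .
\end{equation}

\medskip
\noindent{\it Avoiding all the $B_\gamma$.} The event $B_\gamma$ depends only on the matrices indexed by $\gamma\Gamma_R$. This set meets $\gamma'\Gamma_R$ only if $\gamma'\in\gamma\Gamma_R\Gamma_R^{-1}$, which allows at most $(3R)^{2d}$ values of $\gamma'$, including $\gamma$ itself. Set
$$\varepsilon=\frac1{3C_2(3R)^{2d}} .$$
By (\ref{eq:prob}) and Theorem \ref{thm:LLL}, there is a choice of matrices for which no $B_\gamma$ occurs. The constants $C_1$ and $C_2$ do not depend on $R$, so we can fix $R=R(m,q,r)$ large enough that $C_1R^{-2d-1}\leq\varepsilon$. Then (\ref{eq:tail}) gives $\mu(h_\gamma)\geq\varepsilon$ on $Q$ for every $\gamma\in\Lambda$. \hfill$\Box$

\section{Contact zero sets.}\label{sec:zero}

The constant $\varepsilon$ in Theorem \ref{thm:CR} does not depend on the number of cells. We can therefore apply the theorem at an arbitrarily fine scale, at which any given smooth section looks constant.

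\begin{theorem}\label{thm:zero}
Let $U\subset\HH$ be an open set and $E\subset U\times\C^q$ a complex subbundle of rank $r$, with $1\leq r\leq m$. Let $s_0$ be a smooth section of $E$ such that $K=\{|s_0|\leq1\}$ is compact. Then $E$ has a smooth section $s$ such that $|s-s_0|\leq1$ and $ds|_{\xi_{st}}$ is nearly complex at every zero of $s$.
\end{theorem}

\begin{proof}
Let $P(x)$ be the orthogonal projection of $\C^q$ onto $E_x$, and view sections as maps to $\C^q$. Give $\HH$ the left invariant metric $|dz|^2+\alpha^2$, for which all the cells are isometric.

For $\lambda\geq1$, the dilation $(z,t)\mapsto(\lambda z,\lambda^2t)$ multiplies $dz$ by $\lambda$ and $\alpha$ by $\lambda^2$. It preserves $\xi_{st}$ and acts on it complex linearly and conformally. So we may replace $(U,E,s_0)$ by its image under this dilation. In what follows, the constants in $O(1/\lambda)$ depend only on the original data.

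The dilation stretches all lengths by a factor of at least $\lambda$, and the original maps $s_0$ and $P$ have bounded derivatives on a compact neighborhood of $K$ in $U$. Hence, after a dilation with $\lambda$ large, every cell that meets $K$ is contained in $U$, and on these cells
\begin{equation}\label{eq:slow}
\|ds_0\|+\|dP\|=O(1/\lambda).
\end{equation}
In particular $s_0$ and $P$ vary by $O(1/\lambda)$ on each of them.

Let $\Lambda$ be the finite set of $\gamma\in\Gamma$ such that $\gamma Q$ meets $K$. For $\gamma\in\Lambda$ let $E_\gamma$ be the fibre of $E$ at the point $\gamma\in\gamma Q$, and let $v_\gamma=s_0(\gamma)$. Take $g$ from Theorem \ref{thm:CR} and define
$$s=s_0+Pg .$$
Then $|s-s_0|\leq1$.

Suppose that $s(x)=0$. Then $x\in K$, so $x\in\gamma Q$ for some $\gamma\in\Lambda$. By (\ref{eq:slow}) we have $|v_\gamma+P_\gamma g(x)|=O(1/\lambda)$, and Theorem \ref{thm:CR} gives
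$$\sigma\big(P_\gamma\,\partial g(x)\big)\geq\varepsilon-O(1/\lambda).$$
This is a lower bound for $|\partial g(x)^*w|$ over the unit vectors $w\in E_\gamma$. Every unit vector of $E_x$ is within $O(1/\lambda)$ of one of these, and $\|\partial g\|\leq1$. So the complex linear map $L=P(x)\,\partial g(x):\C^m\to E_x$ also satisfies $\sigma(L)\geq\varepsilon-O(1/\lambda)$. By (\ref{eq:slow}), the derivative $A=ds|_{\xi_{st}}:\C^m\to E_x$ at $x$ is
$$A=L+\big(ds_0+(dP)g\big)|_{\xi_{st}}=L+O(1/\lambda).$$
Thus $\sigma(A')\geq\varepsilon-O(1/\lambda)$ and $\|A''\|=O(1/\lambda)$, uniformly in $x$. Since $\varepsilon$ does not depend on $\lambda$, the map $A$ is nearly complex at every zero once $\lambda$ is large.
\end{proof}

\section{The cobordism.}\label{sec:cob}

In this section $M$ is a closed connected almost contact manifold of dimension $2n+1\geq5$.

\begin{definition}
A marked cobordism to $M$ is a compact cobordism $W$ from a closed contact manifold $N$ to $M$, together with a retraction $\rho:W\to M$ and, for some $q$, a real bundle isomorphism
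$$b:TW\oplus\C^q\longrightarrow\rho^*V_M\oplus\C^q$$
which is admissible over $N$ and over $M$. Here $TW|_N=V_N$ and $TW|_M=V_M$ as complex bundles.
\end{definition}

\begin{theorem}\label{thm:cob}
There is a marked cobordism to $M$ which is built on its contact end $N$ with handles of index at most $n+1$.
\end{theorem}

\noindent We first find a marked cobordism, by the Pontryagin--Thom construction, and then improve it by surgery.

\subsection{Existence}

\begin{proposition}\label{prop:exist}
There is a marked cobordism to $M$.
\end{proposition}

\begin{proof}
Take $m=2n+1$ and embed $M$ smoothly in $\HH=\R^{4n+3}$, with normal bundle $\nu$. The complex bundles $V_M$ and $V_\HH|_M$ have ranks $n+1$ and $2n+2$. The space of complex monomorphisms $\C^{n+1}\to\C^{2n+2}$ is $(2n+2)$--connected, and the space of real ones is $(2n+1)$--connected. So the inclusion $V_M\to V_\HH|_M$ is homotopic, through real monomorphisms, to a complex one. Follow the orthogonal complement of the image along this homotopy. This gives $\nu$ a complex structure, of rank $r=n+1$, for which the natural isomorphism
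\begin{equation}\label{eq:normal}
V_M\oplus\nu\longrightarrow V_\HH|_M
\end{equation}
is admissible.

Realize $\nu$ as a complex subbundle of some $M\times\C^q$, and identify its total space with a tubular neighborhood $\pi:U\to M$. Put $E=\pi^*\nu\subset U\times\C^q$. A connection on $\nu$ gives a real isomorphism
$$\Psi:V_U\longrightarrow\pi^*V_M\oplus E$$
which along $M$ is the inverse of (\ref{eq:normal}). Since $U$ deformation retracts onto $M$, the isomorphism $\Psi$ is admissible over all of $U$.

The tautological section $s_0$ of $E$ vanishes transversely along $M$, and $K=\{|s_0|\leq1\}$ is compact. Let $s$ be the section given by Theorem \ref{thm:zero}. By Lemma \ref{lem:linear}, its zero set $N\subset K$ is a closed contact manifold.

Over $[0,1]\times U$, interpolate convexly between $s$, used near $\{0\}\times U$, and $s_0$, used near $\{1\}\times U$. The zeros of the interpolation lie in $[0,1]\times K$. A compactly supported perturbation in $(0,1)\times U$ makes it transverse to zero, and its zero set $W$ is then a compact cobordism from $N$ to $M$. The projection $\pi$ defines a retraction $\rho:W\to M$.

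The normal bundle of $W$ is $E$, and $T([0,1]\times U)=\R\oplus TU=V_U$. A splitting therefore gives isomorphisms over $W$
$$TW\oplus E\longrightarrow V_U\stackrel{\Psi}{\longrightarrow}\rho^*V_M\oplus E .$$
The first one is admissible over $N$ by Lemma \ref{lem:linear}, and over $M$ by (\ref{eq:normal}). To obtain $b$, add to the composition the identity of the orthogonal complement of $E$ in $\C^q$.
\end{proof}

\subsection{Surgery}
We recall the basic step of surgery below the middle dimension. See \cite[Theorem 1.1]{Wa} or \cite[Lemma 2]{Kr}.

\begin{lemma}\label{lem:surgery}
Let $(W,\rho,b)$ be a marked cobordism and $S$ an embedded $k$--sphere in its interior, with $1\leq k\leq n$ and $\rho|_S$ null--homotopic. Then $S$ has a normal framing for which the result of surgery along $S$ is again a marked cobordism, with the same ends.
\end{lemma}

\begin{proof}
A null--homotopy trivializes $\rho^*V_M$ over $S$. Through $b$ and the standard isomorphism $T\sS^k\oplus\R\cong\R^{k+1}$, it gives a stable framing of the normal bundle of $S$. This bundle has rank $2n+2-k>k$, so the stable framing is homotopic to an actual one. Attach a handle $\D^{k+1}\times\D^{2n+2-k}$ to $W\times[0,1]$ with this framing. The null--homotopy extends $\rho$ over the handle, and by the choice of framing the stabilization of $b$ extends too. Restrict both to the surgered manifold. Near the boundary they are unchanged, except that $q$ has increased.
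\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:cob}.}
Take a marked cobordism from Proposition \ref{prop:exist} and keep only the component that contains $M$. We read it upside down, as a collar $M\times[0,1]$ of $M=M\times\{0\}$ with handles attached. Since $W$ is connected, we may assume that there are no $0$--handles. We must eliminate the handles of index $1,\ldots,n$.

Order the handles by index, and suppose that the first one, $h$, has index $k\leq n$. After a homotopy of $(\rho,b)$ relative to $\partial W$, the map $\rho$ is the projection on the collar. Let $\Delta$ be the core of $h$. The map $\rho|_\Delta$ embeds $\partial\Delta$ in $M$. Since $2k<\dim M$, it is homotopic relative to $\partial\Delta$ to an embedding, with image a disk $\Delta'\subset M$. Thicken $\Delta'$ to a ball $B\subset M$, and shrink $h$ so that it is attached inside $B\times\{1\}$. Then, after rounding corners,
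$$T=(B\times[1/2,1])\cup h$$
is a tubular neighborhood of the $k$--sphere
$$S=\Delta\cup(\partial\Delta'\times[3/4,1])\cup(\Delta'\times\{3/4\}),$$
and $(M\times[0,1])\cup h$ is the boundary connected sum of a collar of $M$ with $T$. By the choice of $\Delta'$, the map $\rho|_S$ is null--homotopic.

Apply Lemma \ref{lem:surgery} to $S$. The surgery replaces $T\cong\sS^k\times\D^{2n+2-k}$ by $T'=\D^{k+1}\times\sS^{2n+1-k}$, which is a ball with one handle of index $2n+1-k$. The boundary connected sum of a collar with $T'$ is thus a collar with one such handle. The other handles of $W$ are attached as before. So $h$ has been traded for a handle of index $2n+1-k\geq n+1$, and the number of handles of index at most $n$ has dropped by one.

Reorder the handles and repeat. In the end $W$ is built on $M$ with handles of index at least $n+1$. Dually, it is built on $N$ with handles of index at most $n+1$. \hfill$\Box$

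\section{Proof of the main result.}\label{sec:end}

\noindent{\bf Proof of Theorem \ref{thm:stable}.}
We may assume that $M$ is connected. Let $J_M$ be the complex structure on $\R\oplus TM$ defined by the given almost contact structure, and let $(W,\rho,b)$ be as in Theorem \ref{thm:cob}. Pull back the complex structure of $\rho^*V_M\oplus\C^q$ by $b$ to a complex structure $J'$ on $TW\oplus\C^q$. Since $b$ is admissible over both ends, $J'$ is homotopic to $J_N\oplus i$ over $N$ and to $J_M\oplus i$ over $M$.

By Lemma \ref{lem:obs}.a, the structure $J_N$ extends to a complex structure $J$ on $TW$ with $J\oplus i$ homotopic to $J'$. Theorem \ref{thm:EW} gives a contact structure on $M$ whose associated complex structure is homotopic to $J|_M$. As $J|_M\oplus i$ is homotopic to $J_M\oplus i$, this contact structure is stably homotopic to the given almost contact structure. \hfill$\Box$

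\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Theorem \ref{thm:stable} with $n=2$ gives a contact structure stably homotopic to the given almost contact structure. By Lemma \ref{lem:obs}.b, the two are homotopic. \hfill$\Box$

\end{document}
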